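\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\e}{\varepsilon}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Mgn}{\overline{\mathcal{M}}_{g,n}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{Integrals of least dimension for intersection numbers
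on moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Okounkov expressed the $n$-point function of the $\psi$-classes through
$n$-dimensional Gaussian integrals. We write it as an integral of an
elementary function over a simplex of dimension $\lfloor n/2\rfloor$ and
prove that this dimension is the least possible: the $n$-point function is
transcendental over the field generated by all exponential integrals of
smaller dimension. For Gaussian integrals the least dimension is $n-1$. We
also find a differential system of least rank for the $n$-point function and
prove the transcendence of its values at algebraic points.
\end{abstract}

\section{Introduction}

\subsection{Overview}

\subsubsection{}

The intersection numbers of the cotangent line classes on $\Mgn$ are the
coefficients of the $n$-point function
$$
\cF(x_1,\dots,x_n)=\sum_{g\ge0}\cF_g(x)\,,\qquad
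\cF_g(x)=\int_{\Mgn}\frac1{\prod(1-x_i\psi_i)}\,,
$$
where, by convention, $\cF_0(x_1)=x_1^{-2}$ and
$\cF_0(x_1,x_2)=(x_1+x_2)^{-1}$.

The main theorem of Okounkov's paper \cite{Ok} writes $\cF$ as an alternating
sum of Gaussian integrals over orthants, the largest of which have dimension
$n$. Here we determine how many integrations are really needed. The answer is
$\lfloor n/2\rfloor$. If the integrands are required to be Gaussian, it is
$n-1$.

\subsubsection{}

The cases $n=2$ and $n=3$ had been solved earlier by Dijkgraaf and Zagier.
Other $n$-fold integrals for $\cF$ were found by Br\'ezin and Hikami
\cite{BH} and by Buryak \cite{Bu}, whose formula is compared with Okounkov's
in \cite{AHS}. Liu and Xu \cite{LX} obtained a recursion and a sum over binary
trees, which amount to $n-1$ integrations. Formal Laplace transforms of $\cF$
are computed in \cite{BDY,Z}, and \cite{EL} contains a survey. We have not
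seen a formula for general $n$ with fewer than $n-1$ integrations, or any
lower bound.

\subsubsection{}

Our formula starts from the recursion of Liu and Xu. The idea that a Gaussian
integral over a polyhedron needs only about half of its integrations is
classical, see Schl\"afli \cite{Sch}, Plackett \cite{Pl}, and Owen \cite{Ow}.

The larger part of the work is the lower bound. We show that an integral of
dimension $d$ solves a differential equation built from at most $2d+1$
semisimple layers, whereas $\cF$ needs $n$ layers. The first fact is modeled on
Deligne's bounds for weights \cite{De} and rests on a theorem of Mochizuki
\cite{Mo}. The second comes from computing a differential Galois group.

\subsection{The integral formula}

\subsubsection{Chains of partitions}

For $I\subset\{1,\dots,n\}$, put $x_I=\sum_{i\in I}x_i$ and let $\cF[I]$ be the
$|I|$-point function of the variables $x_i$, $i\in I$. We abbreviate
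$x_1+\dots+x_n$ to $X$. For disjoint nonempty sets $A$ and $B$, put
$$
a(A,B)=\frac{x_A\,x_B\,(x_A+x_B)}8\,.
$$

A \emph{chain} $c$ is a sequence of $n-1$ steps which breaks $\{1,\dots,n\}$
into singletons, the $j$th step splitting one block $I_j$ into an unordered
pair of nonempty blocks $A_j,B_j$. We attach to it the quantities
$$
w(c)=\prod_{j=1}^{n-1}x_{I_j}\,,\qquad a_j=a(A_j,B_j)\,,\qquad a_0=0\,.
$$

Write $n=2m+1-\e$, where $m=\lfloor n/2\rfloor$ and $\e\in\{0,1\}$. On the
simplex
$$
\Delta_m=\{1=s_0\ge s_1\ge\dots\ge s_m\ge0\}
$$
a chain defines the functions
$$
y_k=\frac{X^3}{24}-\sum_{j=1}^k
\left(a_{2j-1-\e}\,s_{j-1}^2+a_{2j-\e}\,s_j^2\right),\qquad k=0,\dots,m\,.
$$
We will substitute them into the divided difference of the exponential,
\begin{equation}\label{dd}
\exp[z_0,\dots,z_q]=\sum_{k=0}^q\frac{e^{z_k}}{\prod_{j\ne k}(z_k-z_j)}\,.
\end{equation}

\subsubsection{The upper bound}

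\begin{theorem}\label{t1}
For every $n\ge1$,
\begin{equation}\label{main}
\cF(x_1,\dots,x_n)=\frac{2^{\e-m}}{X^2}\sum_c w(c)\int_{\Delta_m}
\exp[y_\e,\dots,y_m]\;s_1\cdots s_{m-1}\,ds\,.
\end{equation}
\end{theorem}

Thus the $2$- and $3$-point functions are single integrals, and the $4$- and
$5$-point functions are double integrals.

\subsection{The least dimension}

\subsubsection{Two classes of integrals}

The lower bound holds already on a single line through the origin. We
therefore fix $x$ and consider the function of one variable
$$
f_x(\theta)=\sum_g\theta^{2g}\,\cF_g(x)=\theta^{2-2n/3}\,\cF(\theta^{2/3}x)\,.
$$
Let $\MM$ be the field of meromorphic functions on a small disc in the
$\theta$-plane, and let $K\subset\MM$ be a finite extension of $\C(\theta)$. We
shrink the disc and enlarge $K$ whenever this is convenient. A variety $Z$ over
$K$ gives a family of complex varieties $Z_\theta$.

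\begin{definition}
An \emph{exponential integral of dimension $d$} is a function
$$
\int_{\gamma_\theta}\Phi\,\omega\,,\qquad \Phi=e^{h}\prod_j g_j^{c_j}\,.
$$
Here $\omega$ is a regular $d$-form on a smooth quasi-projective
$d$-dimensional variety $Z$ over $K$, the function $h$ is regular on $Z$, the
$g_j$ are invertible, and $c_j\in\C$. The $d$-chain
$\gamma_\theta\subset Z_\theta$ carries a branch of $\Phi$ and has its boundary
in a closed subvariety $Z'$ of smaller dimension. It is compact, or else goes
to infinity only where $\Phi$ decays rapidly, and its homology class is locally
constant in $\theta$, see \cite{Hi,HR,FJ}.
\end{definition}

\begin{definition}
A \emph{Gaussian integral of dimension $d$} is a function
$\int_P p(s)\,e^{Q(s)}\,ds$, where $P\subset\R^d$ is a convex polyhedron,
$p,Q\in K[s]$, $\deg Q\le2$, and $e^Q$ decays exponentially on $P$, uniformly
in $\theta$.
\end{definition}

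The integrals of \cite{Ok} are Gaussian. The first class is far larger. In
dimension one it contains the error, Airy, and Bessel functions and all abelian
integrals, with any algebraic functions of $\theta$ as arguments.

\subsubsection{Main result}

\begin{theorem}\label{t2}
Let $n\ge2$, and let $x\in\C^n$ satisfy $x_1\cdots x_nX\ne0$. Then $f_x$ is
transcendental over every field generated over $K$ by finitely many
exponential integrals of dimension less than $\lfloor n/2\rfloor$ and Gaussian
integrals of dimension less than $n-1$.
\end{theorem}

Both bounds are attained, see Proposition \ref{gauss} and Section \ref{cube}. A
formula in the variables $x_1,\dots,x_n$ can be restricted to a generic line.
So the dimension in Theorem \ref{t1} cannot be lowered, even if products,
quotients, and algebraic functions of integrals are allowed.

\subsubsection{Differential equations}

Okounkov deduced from his formula that $\cF$ is hypergeometric in the sense of
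Gelfand, Kapranov, and Zelevinsky. The next theorem gives its differential
equations in their smallest form. For positive $x$, set
$$
P_I=(2\pi)^{(1-|I|)/2}\,x_I^{3/2}\,e^{-x_I^3/24}\,\cF[I]\,\prod_{i\in I}x_i^{1/2}\,.
$$

\begin{theorem}\label{t3}
We have $P_{\{i\}}=1$ and
\begin{equation}\label{dP}
dP_I=\sum_{\{A,B\}}P_A\,P_B\;d\erf\sqrt{a(A,B)}\,,
\end{equation}
where the sum is over the splittings of $I$ into two nonempty blocks. The
dimension of the space spanned over $\C(x)$ by $\cF$ and all its partial
derivatives equals the number of partitions of the set $\{1,\dots,n\}$.
\end{theorem}

\subsubsection{Special values}

Theorem \ref{t2} shows that the $n$-point function is never an algebraic
function of those with fewer points. The same is true of individual values.

\begin{theorem}\label{t4}
Let $n\ge2$, and let $x\in\Qb^n$ satisfy $x_1\cdots x_nX\ne0$. Then $\cF(x)$ is
transcendental over the field generated by all numbers $\cF(x')$, where
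$x'\in\Qb^k$, $k<n$, and $\sum x'_i\ne0$.
\end{theorem}

\section{Proof of the integral formula}

\subsection{}

Let $\mathbf F(t_0,t_1,\dots)$ be Witten's free energy and let
$u=\partial^2\mathbf F/\partial t_0^2$. By the Witten--Kontsevich theorem
\cite{W,K},
$$
\frac{\partial u}{\partial t_1}=\frac{\partial}{\partial t_0}
\left(\frac{u^2}2+\frac1{12}\,\frac{\partial^2u}{\partial t_0^2}\right).
$$
We apply $\prod_{i\in I}\sum_d x_i^d\,\partial/\partial t_d$ to this equation
and set $t=0$.

By the string equation, this operation turns the genus $g$ part of $u$ into
$u_{I,g}=x_I^2\,\cF_g[I]$, and each further $\partial/\partial t_0$ contributes
a factor $x_I$. By the dilaton equation, $\partial/\partial t_1$ contributes
$2g+|I|$. Also, $u=t_0$ when the other times vanish. The result is the
recursion of \cite{LX},
$$
(2g+|I|-1)\,u_{I,g}=\frac{x_I^3}{12}\,u_{I,g-1}
+x_I\sum_{\{A,B\}}\ \sum_{g'+g''=g}u_{A,g'}\,u_{B,g''}\,.
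$$
For the series $U_I=\sum_g\theta^{2g+|I|-1}u_{I,g}$ it reads
\begin{equation}\label{ode}
U_I'=\frac{\theta\,x_I^3}{12}\,U_I+x_I\sum_{\{A,B\}}U_A\,U_B\,.
\end{equation}

\subsection{}\label{linear}

Taking products makes \eqref{ode} linear. Let $\Pi_n$ be the set of partitions
of $\{1,\dots,n\}$ and $\ell(\alpha)$ the number of blocks of $\alpha$. We write
$\top$ for the partition with one block, $\bot$ for the partition into
singletons, and $e_\alpha$ for the basis vectors of $\C^{\Pi_n}$.

The vector $U$ with components $U_\alpha=\prod_{I\in\alpha}U_I$ satisfies
\begin{equation}\label{sys}
U'=(2\theta E+N)\,U\,,\qquad U(0)=e_\bot\,.
\end{equation}
Here $E$ is diagonal, with entries $E_\alpha=\frac1{24}\sum_{I\in\alpha}x_I^3$.
The entry $N_{\alpha\beta}$ equals $x_I$ if $\beta$ is obtained by splitting a
block $I$ of $\alpha$ into two blocks $A,B$, and it is zero otherwise. In the
first case $E_\alpha-E_\beta=a(A,B)$.

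Write $N=\sum_aN_a$, where $N_a$ keeps the entries with $E_\alpha-E_\beta=a$.
Then \eqref{sys} has the fundamental matrix $e^{\theta^2E}\,\Psi$, where
\begin{equation}\label{Psi}
\Psi'=\Big(\sum_ae^{-a\theta^2}N_a\Big)\Psi\,,\qquad\Psi(0)=1\,.
\end{equation}
In particular,
\begin{equation}\label{corner}
X^2\,\theta^{n-1}f_x(\theta)=e^{\theta^2X^3/24}\,\Psi_{\top\bot}(\theta)\,.
\end{equation}

The system \eqref{Psi} is triangular, so we can solve it by repeated
integration. This shows that $\Psi_{\alpha\beta}$ is a linear combination of the
Gaussian integrals
\begin{equation}\label{iter}
\theta^d\int_{\Delta_d}\exp\Big(-\theta^2\sum a_jt_j^2\Big)\,dt\,,\qquad
d=\ell(\beta)-\ell(\alpha)\,,
\end{equation}
one for each sequence of splittings leading from $\alpha$ to $\beta$. For the
corner entry we get the integral form of the tree sum of \cite{LX}.

\begin{proposition}\label{gauss}
$$
f_x(\theta)=\frac1{X^2}\sum_cw(c)\int_{\Delta_{n-1}}
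\exp\bigg(\theta^2\Big(\frac{X^3}{24}-\sum_{j=1}^{n-1}a_jt_j^2\Big)\bigg)\,dt\,.
$$
\end{proposition}

\subsection{}

Set $\theta=1$ and change the variables by
$$
t_{2k-1-\e}=s_{k-1}\sqrt{\rho_k}\,,\qquad t_{2k-\e}=s_k\sqrt{\rho_k}\,,\qquad
k=1,\dots,m\,.
$$
For even $n$ it is understood that $t_0=\rho_1=1$.

The inequalities between consecutive $t_j$ become, alternately,
$s_{k-1}\ge s_k$ and $\rho_k\ge\rho_{k+1}$. The new domain is therefore
$\Delta_m\times\Delta_{m-\e}$. The Jacobian matrix is triangular, and
$$
dt=2^{\e-m}\,s_1\cdots s_{m-1}\,ds\,d\rho\,.
$$
The exponent becomes linear in $\rho$, and the Hermite--Genocchi formula for
divided differences gives
$$
\int_{\Delta_{m-\e}}\exp\Big(y_\e+\sum_{k>\e}\rho_k\,(y_k-y_{k-1})\Big)\,d\rho
=\exp[y_\e,\dots,y_m]\,.
$$
This proves Theorem \ref{t1}.

\subsection{}\label{cube}

We check that, for positive $x$, each term of \eqref{dd} contributes an
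exponential integral of dimension $m$ to \eqref{main}.

Put $s_k=r_1\cdots r_k$ with $r\in[0,1]^m$. The measure in \eqref{main} becomes
$\prod_{j<m}s_j^2\,dr$. For $\e\le j<k$ we have $y_j-y_k=s_j^2\,p_{jk}(r)$,
where the polynomial $p_{jk}$ is at least $a_{2j+1-\e}>0$ on the closed cube.
So the denominator of the term with $e^{y_k}$ is, up to sign, a product of such
polynomials and of the monomial
$$
s_k^{2(m-k)}\prod_{\e\le j<k}s_j^2\,.
$$
As a monomial in $r$, this divides $\prod_{j<m}s_j^2$.

We may thus take for $Z$ the complement of the hypersurfaces $p_{jk}=0$, and for
$\gamma$ the cube. To pass from $\cF$ to $f_x$, replace $y_k$ by $\theta^2y_k$.

\subsection{Examples and remarks}

\subsubsection{}

For $n=1$ no integration is left and \eqref{main} is $e^{X^3/24}/X^2$. For $n=2$
it is Dijkgraaf's function
$$
\cF(x_1,x_2)=\frac{e^{X^3/24}}X\int_0^1e^{-x_1x_2Xs^2/8}\,ds\,.
$$
For $n=3$ there are three chains, and Zagier's function takes the form
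$$
\cF(x_1,x_2,x_3)=\frac{4\,e^{X^3/24}}X\sum_{\rm cyclic}\int_0^1
\frac{1-e^{-(x_1+x_2)(x_3X+x_1x_2s^2)/8}}{x_3X+x_1x_2s^2}\,ds\,.
$$
For $n=4$ there are $18$ chains, and
$$
\cF=\frac{e^{X^3/24}}{2X^2}\sum_cw(c)\int_{\Delta_2}
e^{-a_1s_1^2}\,\frac{1-e^{-a_2s_1^2-a_3s_2^2}}{a_2s_1^2+a_3s_2^2}\;s_1\,ds\,.
$$
The last two formulas give the known values $\cF_1(1,1,1)=17/24$ and
$\cF_1(1,1,1,1)=142/24$.

\subsubsection{}

The part of degree $g$ in \eqref{dd} is $h_g(z)/(g+q)!$, where $h_g$ is the
complete symmetric polynomial. Keeping only this part in \eqref{main} gives
$\cF_g$. Each $y_k$ is a convex combination of the cubic forms $E_\alpha$, so
the resulting expression for $X^2\cF_g$ has no cancellations.

\section{The lower bound}

\subsection{Strategy}

\subsubsection{}

A differential module is a finite-dimensional $K$-vector space with a
connection. We say that it has \emph{length at most $L$} if it has a filtration
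by submodules with $L$ successive quotients, each of them semisimple. A function
has length at most $L$ if it lies in the image of a homomorphism from such a
module to $\MM$.

We first bound the length of integrals of dimension $d$. We then show that the
Galois group of \eqref{sys} is too far from commutative for $f_x$ to be built
from functions of length less than $n$.

\subsubsection{}

We use the basic facts of differential Galois theory as presented in \cite{PS}.
All Picard--Vessiot fields are taken inside $\MM$. The lower central series of a
Lie algebra is written $\fu^1=\fu$, $\fu^{j+1}=[\fu,\fu^j]$.

\begin{lemma}\label{class}
Any finitely many functions of length at most $L$ lie in a Picard--Vessiot
extension $\LL/K$ with the following property. If $\FF/K$ is a Picard--Vessiot
subextension and $\fu$ is the Lie algebra of the unipotent radical of
$\Gal(\FF/K)$, then $\fu^L=0$.
\end{lemma}

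\begin{proof}
Let $\LL$ be the Picard--Vessiot field of the direct sum of the modules in
question. The group $\Gal(\LL/K)$ acts faithfully on the space of solutions,
which has a filtration with $L$ semisimple quotients. The unipotent radical acts
trivially on each quotient. Hence any product of $L$ elements of its Lie algebra
acts by zero, and the claim holds for $\FF=\LL$.

In general, $\Gal(\FF/K)$ is a quotient of $\Gal(\LL/K)$. A surjection of
complex linear algebraic groups maps the unipotent radical onto the unipotent
radical, which finishes the proof.
\end{proof}

\subsection{The length of an integral}

\subsubsection{}

\begin{proposition}\label{lenG}
A Gaussian integral of dimension $d$ has length at most $d+1$.
\end{proposition}

\begin{proof}
For a face $F$ of $P$, let $M_F$ be the space of integrals $\int_Fp\,e^Q$ with
$p\in K[s]$. It is closed under $d/d\theta$. Let $M_k$ be the sum of the $M_F$
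with $\dim F\le k$.

Suppose that $F$ has dimension $k$ and affine coordinates $s_1,\dots,s_k$. By
Stokes' theorem, the image of $M_F$ in $M_k/M_{k-1}$ is a quotient of
$$
K[s_1,\dots,s_k]\Big/\sum_j(\partial_j+\partial_jQ)\,K[s_1,\dots,s_k]\,.
$$
Diagonalize the quadratic part of $Q|_F$ over $K$. This space then becomes a
tensor product of cokernels of operators $\partial+bs+c$ on polynomials in one
variable. Such a cokernel has dimension one if $b\ne0$ and vanishes if $b=0$.

Therefore $M_k/M_{k-1}$ is a sum of modules of rank at most one, and is
semisimple, for $k=0,\dots,d$.
\end{proof}

\subsubsection{}

For general integrands we need the following theorem, conjectured by Kashiwara
and proved by Mochizuki \cite[\S19.4]{Mo}. If $\pi$ is a projective morphism of
smooth complex algebraic varieties and $\mathcal N$ is a semisimple holonomic
$\mathcal D$-module, then every direct image $\cH^i\pi_+\mathcal N$ is
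semisimple. Irregular singularities are allowed.

\begin{proposition}\label{lenE}
An exponential integral of dimension $d$ has length at most $2d+1$.
\end{proposition}

\begin{proof}
Let $H=H^d_{\rm dR}(Z,Z';\Phi)$ be the de Rham cohomology of the pair $(Z,Z')$
with coefficients in the rank one connection $\cO\Phi$. The Gauss--Manin
connection makes it a differential module. Integration over $\gamma_\theta$ is a
homomorphism $H\to\MM$, by Stokes' theorem and differentiation under the
integral sign, and it takes the class of $\omega$ to our integral. So it is
enough to bound the length of $H$.

By resolution of singularities, $Z\setminus Z'$ is the complement of a simple
normal crossing divisor $D$ in a smooth projective variety $\bar Z$ with two
further properties. First, $h$ extends to a morphism $\bar Z\to\mathbb P^1$.
Second, the components of $D$ fall into two groups $D_+$ and $D_-$ such that the
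inclusion of $Z\setminus Z'$ extends to a proper map
$\bar Z\setminus D_+\to Z$.

Spread $\bar Z$ out to a smooth projective family $\pi$ over a curve with
function field $K$. After shrinking the curve, all intersections of components
of $D$ are smooth over it, so at most $d$ components pass through any point.
Take the $!$-extension of $\cO\Phi$ across $D_-$, and let $\cM$ be the
$*$-extension of the result across $D_+$. Then $H$ is the generic fiber of
$\cH^0\pi_+\cM$.

We describe $\cM$ in \'etale local coordinates $z_i$ adapted to $D$. Up to a
nonsingular connection of rank one, $\Phi$ equals $z^b=\prod z_i^{b_i}$ near a
point where $h$ is finite. Near a point where $h=\infty$ it equals
$z^b\exp(z^{-\mu})$, where $z^\mu$ is a monomial in equations of components of
$D_+$. Hence $\cM$ is locally an external product of factors of the following
kinds.

The variables occurring in $z^\mu$ together give one factor, which is simple.
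Indeed, a nonzero submodule contains $z^{b+k\mu}\exp(z^{-\mu})$ for large $k$,
and applying $z_i\partial_i$ shows that it contains the same element with $k-1$
in place of $k$.

Every other variable $z_i$ gives a factor of its own. This factor is simple
unless $z_i=0$ is a component of $D$ and $b_i\in\mathbb Z$. Call such a
component resonant. A resonant component of $D_+$ gives $\cO[1/z_i]$, which has
the submodule $\cO$ with quotient the delta-function module $\delta$. A resonant
component of $D_-$ gives the dual module, which has the submodule $\delta$ with
quotient $\cO$.

Thus $\cM$ has locally one composition factor $\cM_J$ for each set $J$ of
resonant components through the point. It is the minimal extension of a rank one
connection on an open part of the intersection of these components. Give it the
weight
$$
\nu(J)=\#\{\text{components of $D_+$ in $J$}\}-
\#\{\text{components of $D_-$ in $J$}\}\,,
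$$
which lies between $-d$ and $d$. The product of the two-step filtrations above
is an increasing filtration $W$ with
$$
\gr^W_\nu\cM=\bigoplus_{\nu(J)=\nu}\cM_J\,.
$$
The factors $\cM_J$ have distinct supports, so a submodule is determined by the
set of its factors. It follows that these local filtrations and decompositions
glue. Being a minimal extension is a local property, and therefore each
$\gr^W_\nu\cM$ is semisimple.

The images of $\cH^0\pi_+W_\nu$ filter $\cH^0\pi_+\cM$. By the long exact
sequence, the $2d+1$ successive quotients are subquotients of the modules
$\cH^0\pi_+\gr^W_\nu\cM$. They are semisimple by Mochizuki's theorem, and remain
so at the generic point of the curve.
\end{proof}

\subsection{The Galois group}

\subsubsection{}

For $k\ge2$, define a matrix $R_k$ indexed by $\Pi_n$ as follows. If $\beta$ is
obtained by splitting one block $I$ of $\alpha$ into $k$ blocks
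$B_1,\dots,B_k$, then
$$
(R_k)_{\alpha\beta}=x_I^2\,x_{B_1}\cdots x_{B_k}\,.
$$
All other entries are zero. Observe that $R_2=8\sum_aa\,N_a$.

\begin{lemma}\label{comm}
$[R_k,N]=k(k+2)\,R_{k+1}$.
\end{lemma}

\begin{proof}
An entry of $R_kN$ or $NR_k$ is a sum over two successive splittings. The terms
in which two different blocks of $\alpha$ are split cancel in the commutator.

In the remaining terms one block is split into $k+1$ pieces, with sums
$z_0,\dots,z_k$. We are proving a polynomial identity, so we may assume that
these are nonzero. Put $z=\sum z_i$, $p=\prod z_i$, and $\sigma=\sum1/z_i$. The
entry of $R_kN$ is
$$
z^2p\sum_{i<j}\frac{(z_i+z_j)^2}{z_iz_j}=z^2p\,(z\sigma+k^2-1)\,,
$$
and the entry of $NR_k$ is
$$
z\,p\sum_i\frac{(z-z_i)^2}{z_i}=z^2p\,(z\sigma-2k-1)\,.
$$
The difference is $k(k+2)\,z^2p$.
\end{proof}

\subsubsection{}

From now on $x_1\cdots x_nX\ne0$. Call a partition degenerate if one of its
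blocks has sum zero. There are no such partitions when $x$ is positive, and
$\top$ and $\bot$ are never degenerate.

The matrices $N_a$ and $R_k$ never split a block with sum zero. Hence deleting
the degenerate rows and columns respects products of these matrices and leaves
the other entries of $\Psi$ unchanged. We make this deletion, after which all
numbers $a$ in \eqref{Psi} are nonzero.

Let $\fn$ be the nilpotent Lie algebra generated by the $N_a$. Lemma \ref{comm}
gives $R_k\in\fn^{k-1}$. Since $(R_n)_{\top\bot}=X^2x_1\cdots x_n$, we conclude
that
\begin{equation}\label{nonzero}
\fn^{n-1}\ne0\,.
\end{equation}

\subsubsection{}

Let $K_1$ be the field generated over $K$ by the functions
$e^{\theta^2E_\alpha}$, and let $\FF$ be generated over $K_1$ by the entries of
$\Psi$. Both are Picard--Vessiot extensions of $K$, the second being that of the
system \eqref{sys}. The reduction to the abelianization in the next proof goes
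back to Kovacic \cite{Kov}.

\begin{proposition}\label{gal}
The group $\Gal(\FF/K_1)$ is $\exp\fn$, acting by $\Psi\mapsto\Psi g$.
\end{proposition}

\begin{proof}
By \eqref{Psi}, the matrix $\Psi$ takes values in the algebraic group $\exp\fn$.
So the Galois group is a closed subgroup of $\exp\fn$.

Suppose that it is proper. A proper subalgebra of a nilpotent Lie algebra does
not map onto the abelianization. Hence there is a nonzero linear form $\chi$ on
$\fn$ which vanishes on $[\fn,\fn]$ and on the Lie algebra of the Galois group.
The function $\chi(\log\Psi)$ is then invariant, so it lies in $K_1$. Its
derivative is
$$
\sum_a\chi(N_a)\,e^{-a\theta^2}\ne0\,.
$$

Those linear combinations of the $e^{-a\theta^2}$ which have a primitive in
$K_1$ form a space stable under $\Gal(K_1/K)$. This group acts on the functions
$e^{-a\theta^2}$ by distinct characters, because their ratios are not algebraic.
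Therefore a single function $e^{-a\theta^2}$, with $a\ne0$, has a primitive in
$K_1$. This contradicts Liouville's theorem that the error function is not
elementary.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

Suppose that $f_x$ is algebraic over the field generated by finitely many
integrals of the kinds named in the theorem. If $d<\lfloor n/2\rfloor$ then
$2d+1\le n-1$. So, by Propositions \ref{lenG} and \ref{lenE}, all these
integrals have length at most $n-1$.

By \eqref{iter}, the same bound holds for all entries of $\Psi$ other than
$\Psi_{\top\bot}$. It also holds for the functions $e^{\theta^2E_\alpha}$. Add
these to the list and let $\LL$ be the field given by Lemma \ref{class} with
$L=n-1$.

The function $\Psi_{\top\bot}$ is algebraic over $\LL$ by \eqref{corner}, and
its derivative lies in $\LL$ by \eqref{Psi}. It therefore differs by a constant
from the average of its conjugates, and so it belongs to $\LL$. Thus
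$\FF\subset\LL$.

The subgroup $\Gal(\FF/K_1)=\exp\fn$ of $\Gal(\FF/K)$ is normal and unipotent,
so it lies in the unipotent radical. Lemma \ref{class} now gives $\fn^{n-1}=0$,
contrary to \eqref{nonzero}. \qed

\section{Differential equations and special values}

\subsection{Proof of Theorem \ref{t3}}

\subsubsection{}

We prove \eqref{dP} by induction on $|I|$, starting from $P_{\{i\}}=1$. Let
$\Omega$ be its right-hand side and put $\omega_{A,B}=d\erf\sqrt{a(A,B)}$. By
the induction hypothesis,
$$
d\Omega=\sum_{\{A,B,C\}}P_AP_BP_C\sum_{\rm cyclic}
\omega_{A,B}\wedge\omega_{A\cup B,C}\,,
$$
where the outer sum is over the splittings of $I$ into three blocks.

The quantity $r^2=a(A,B)+a(A\cup B,C)$ is symmetric in $A,B,C$. Write
$$
\sqrt{a(A,B)}=r\sin\varphi_C\,,\qquad\sqrt{a(A\cup B,C)}=r\cos\varphi_C\,.
$$
The inner sum is then
$\frac4\pi\,r\,e^{-r^2}\,d(\varphi_A+\varphi_B+\varphi_C)\wedge dr$. From
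$\tan^2\varphi_C=x_Ax_B/(x_Cx_I)$ we get
$$
\sum_{\rm cyclic}\tan\varphi_A\tan\varphi_B=\frac{x_A+x_B+x_C}{x_I}=1\,,
$$
which means that the three acute angles add up to $\pi/2$. Hence $\Omega$ is
closed.

Next, we have
$$
P_I(\theta^{2/3}x)=(2\pi)^{(1-|I|)/2}\,x_I^{-1/2}\,
e^{-\theta^2x_I^3/24}\,U_I(\theta)\prod_{i\in I}x_i^{1/2}\,.
$$
So \eqref{ode} says precisely that $dP_I-\Omega$ vanishes on the Euler vector
field. Being closed, this form is invariant under dilations. On the other hand,
its pullback under $x\mapsto\theta^{2/3}x$ is $O(\theta)$ as $\theta\to0$. It is
therefore zero.

\subsubsection{}

In terms of $\cF$, equation \eqref{dP} reads
$$
d\cF[I]=\Big(\frac{x_I^2\,dx_I}8-\frac{3\,dx_I}{2x_I}
-\sum_{i\in I}\frac{dx_i}{2x_i}\Big)\cF[I]
+\sum_{\{A,B\}}\frac{4x_Ax_B}{x_I^2}\,\cF[A]\,\cF[B]\;da(A,B)\,.
$$
The coefficients are rational. Hence all derivatives of $\cF$ lie in the
$\C(x)$-span of the products $\prod_{I\in\alpha}\cF[I]$, $\alpha\in\Pi_n$, and
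the dimension in Theorem \ref{t3} is at most $|\Pi_n|$.

\subsubsection{}

Suppose that the dimension is smaller. Then, for generic $x$, the function
$\Psi_{\top\bot}$ satisfies a linear differential equation over $K_1$ of order
less than $|\Pi_n|$. To exclude this, we show that its Galois conjugates span a
space of dimension $|\Pi_n|$.

For generic $x$ the numbers $a(A,B)$ are distinct. So $N_{a(A,B)}$ kills
$e_\beta$ unless $A$ and $B$ are blocks of $\beta$, in which case it merges
them, with a nonzero coefficient. In particular, $e_\bot$ generates $\C^{\Pi_n}$
as an $\fn$-module. By Proposition \ref{gal}, the conjugates of
$\Psi_{\top\bot}$ span the image of the map $v\mapsto(\Psi v)_\top$.

The kernel of this map is an $\fn$-submodule. It does not contain $e_\top$,
because $\Psi_{\top\top}=1$. Suppose that a vector in the kernel involves
$e_\beta$, where $\beta$ has blocks $B_1,\dots,B_\ell$ and $\ell\ge2$. Merge
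$B_1$ with $B_2$, the result with $B_3$, and so on. This kills every other basis
vector and produces a nonzero multiple of $e_\top$, which is impossible. The
kernel is therefore zero. \qed

\subsection{Proof of Theorem \ref{t4}}

\subsubsection{}

We use the Siegel--Shidlovskii theorem \cite{Sh}. It states that if a vector of
$E$-functions solves a linear differential system over $\Qb(z)$, and
$\xi\in\Qb$ is neither zero nor a pole of the system, then the transcendence
degree of the values at $\xi$ equals that of the functions over $\C(z)$.

Let $x$ be any algebraic point. Put $z=\theta^2$ and
$\phi_\alpha(z)=\theta^{\ell(\alpha)-n}\,U_\alpha$. By \eqref{sys},
$$
2z\,\frac{d\phi_\alpha}{dz}=\big(\ell(\alpha)-n+2zE_\alpha\big)\,\phi_\alpha
+\sum_\beta N_{\alpha\beta}\,\phi_\beta\,,
$$
and this system has no pole at $z=1$.

By Section \ref{linear}, the coefficient of $z^g/g!$ in $\phi_\top$ is
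$$
\sum_cw(c)\int_{\Delta_{n-1}}\Big(\frac{X^3}{24}-\sum a_jt_j^2\Big)^g\,dt\,.
$$
The integral of each monomial here is the reciprocal of a product of $n-1$
positive integers not exceeding $2g+n$. The least common multiple of
$1,\dots,2g+n$ grows exponentially. Hence the conjugates and the common
denominators of these coefficients grow at most exponentially, and $\phi_\top$
is an $E$-function. The other $\phi_\alpha$ are products of series of the same
kind, so they are $E$-functions too.

\subsubsection{}

Now take $x$ as in Theorem \ref{t4}, and finitely many algebraic points $x'$
with fewer coordinates. Collect all the functions $\phi_\alpha$ of the points
$x'$ and the functions $\phi_\alpha$, $\alpha\ne\top$, of the point $x$. They
solve a linear system, and they are polynomials in Gaussian integrals of
dimension less than $n-1$.

By Theorem \ref{t2}, adjoining $\phi_\top=X^2f_x$ raises the transcendence
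degree of this collection by one. Apply the Siegel--Shidlovskii theorem to both
collections. It follows that adjoining $\phi_\top(1)=X^2\,\cF(x)$ raises the
transcendence degree of the values at $z=1$ by one. \qed

\end{document}
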